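\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T5]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}[1]{\mathtt{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}

\title{A short proof of Hà's theorem on the Singer transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The image of the Singer transfer contains $d_0$ and $e_0$ but not $g$. We give a short proof of this theorem of Hà, which needs no chain-level formula for the transfer and obtains $e_0$ from a sum over the vectors of $\F^4$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\A$ for the mod $2$ Steenrod algebra and $H^{*,*}(\A)=\Ext_\A^{*,*}(\F,\F)$ for its cohomology, the input to the Adams spectral sequence of the sphere. One source of classes in this algebra is the mod $2$ homology of the groups $V_n=\F^n$. Call an element of $H_*(BV_n)$ \emph{annihilated} if every Steenrod operation of positive degree kills it, and let $P_\A H_*(BV_n)$ be the space of such elements. Singer \cite{Singer} defined a transfer
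\[
\Tr_n\colon P_\A H_d(BV_n)\longrightarrow H^{n,n+d}(\A).
\]
After passing to $GL(n)$--coinvariants it is an isomorphism for $n\le 3$, by Singer \cite{Singer} and Boardman \cite{Boardman}. In rank $4$ one has the following result, Theorem 1.1 of Hà \cite{Ha}, whose first part goes back to Bruner, Hà and Hưng \cite{BHH}.

\begin{theorem}\label{thm:main}
{\rm(i)} The image of the Singer transfer does not contain $g\in H^{4,24}(\A)$.

{\rm(ii)} It contains $d_0\in H^{4,18}(\A)$ and $e_0\in H^{4,21}(\A)$.
\end{theorem}

Hà represents the transfer in the Hopf bar resolution, evaluates it by a formula of Boardman, and compares the outcome with the restrictions of the three classes to an exterior sub-Hopf algebra, found by Zachariou \cite{Zachariou}. His preimages are explicit lists. The one for $e_0$ has about fifty monomials, and the check that it is annihilated is left to the reader. The image of $\Tr_4$ was studied further by Nam \cite{Nam} and by Hưng and Quỳnh \cite{HQ}, whose method also applies to $d_0$ and $e_0$. Chơn and Hà \cite{CH} represented the transfer in the lambda algebra. In that setting $d_0$ is treated by Sum \cite{Sum} and, with machine assistance, by Phúc \cite{Phuc}; both evaluate the transfer on a class with $36$ monomials.

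We keep Hà's idea of restricting to an exterior algebra, and simplify the proof in three ways. First, the restricted transfer is read off from a four-dimensional module, with no resolution. Second, the list for $e_0$ is replaced by an argument: a variant of Kameko's operation turns a linear relation among annihilated classes into a new annihilated class, and the relation we need comes from summing over $V_4$. Third, the main part of Hà's class for $d_0$ turns out to be a tensor square, so that five short identities deal with all Steenrod squares at once. For $g$ we use Wood's $\chi$--trick \cite{Wood}, much as Hà does. Every calculation is written out.

We assume nothing about the transfer except its definition, and no result on the hit problem. About $H^{*,*}(\A)$ we use only the classical facts
\begin{equation}\label{eq:ext}
H^{4,18}(\A)=\{0,d_0\},\qquad H^{4,21}(\A)=\{0,e_0\},\qquad d_0g=e_0^2
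\end{equation}
(see Tangora \cite{Tangora} and Mahowald--Tangora \cite{MT}). The restrictions of the three classes come out of the proof.

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:tools} contains two general lemmas, one for evaluating the transfer and one for building annihilated classes. Theorem \ref{thm:main} is proved in Section \ref{sec:rank4}.

\section{Steenrod operations}\label{sec:prelim}

\subsection{The total square}
Let $P=\F[x]$, so that $H^*(BV_n)=P^{\otimes n}=\F[x_1,\dots,x_n]$, and let $b_k$ be dual to $x^k$. Juxtaposition of homology classes means tensor product, and a typewriter digit $\m{k}$ stands for $b_k$. Thus $\m{2555}=b_2\otimes b_5\otimes b_5\otimes b_5$. The cap product is defined by $\pair{x_iz}{f}=\pair{z}{x_if}$; it lowers the $i$th index by one, with $b_{-1}=0$.

The total square $Sq=\sum_k Sq^k$ is the ring endomorphism $x_i\mapsto x_i+x_i^2$. It acts on homology by $\pair{zSq}{f}=\pair{z}{Sq\,f}$, compatibly with tensor products and permutations of the factors. A homogeneous class $z$ is annihilated exactly when $zSq=z$. The formula $b_kSq=\sum_i\binom{k-i}{i}b_{k-i}$ shows that $b_0,b_1,b_3,b_7$ are annihilated and that
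\begin{equation}\label{eq:sq}
\begin{aligned}
b_2Sq&=b_2+b_1, &\qquad b_4Sq&=b_4+b_3+b_2,\\
b_5Sq&=b_5+b_3, & b_6Sq&=b_6+b_5+b_3.
\end{aligned}
\end{equation}
In particular $\m{12}+\m{21}$ is annihilated.

\subsection{The sub-Hopf algebra $E$}
Let $E\subset\A$ be the sub-Hopf algebra dual to the quotient $\F[\xi_2]/(\xi_2^4)$ of the dual Steenrod algebra (see Milnor \cite{Milnor}). It has basis $Sq(0,j)$, $0\le j\le3$, and is the exterior algebra on $P_2^0=Sq(0,1)$ and $P_2^1=Sq(0,2)$. Restriction is therefore a ring homomorphism
\[
\res\colon H^{*,*}(\A)\longrightarrow H^{*,*}(E)=\F[h_{2,0},h_{2,1}],
\]
where $h_{2,i}$ is the class of the two-dimensional module on which $P_2^i$ acts nontrivially.

The Cartan formula extends the action of $\A$ from $P$ to $\F[x,x^{-1}]$. Over $E$, Milnor's multiplicative coaction $x\mapsto\sum_i x^{2^i}\xi_i$ becomes $x\mapsto x(1+x^3\xi_2)$. Hence
\begin{equation}\label{eq:E}
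Sq(0,j)\,x^k=\binom kj x^{k+3j}\qquad(k\in\mathbb Z,\ 0\le j\le 3).
\end{equation}

\section{Study of the transfer and its domain}\label{sec:tools}

\subsection{Restriction of the transfer to $E$}
We recall Singer's definition \cite{Singer}, omitting degree shifts. Let $\widehat P$ be the span of the $x^k$ with $k\ge-1$, and let $\varepsilon\in\Ext^1_\A(\F,P)$ be the class of the extension $0\to P\to\widehat P\to\F\to0$. Its $n$-fold cross product $\varepsilon^{\times n}$ lies in $\Ext^n_\A(\F,P^{\otimes n})$. An annihilated class is an $\A$--linear map $z\colon P^{\otimes n}\to\F$, and
\[
\Tr_n(z)=z_*(\varepsilon^{\times n}).
\]
Call a monomial $b_{k_1}\cdots b_{k_n}$ \emph{relevant} if all its indices lie in $\{2,5,8\}$.

\begin{lemma}\label{lem:res}
Let $z\in P_\A H_d(BV_n)$, and suppose that no relevant monomial of $z$ has an index $8$. Then $\res\Tr_n(z)$ is obtained from the sum of the relevant monomials of $z$ by substituting $h_{2,0}$ for $b_2$ and $h_{2,1}$ for $b_5$.
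\end{lemma}

\begin{proof}
By \eqref{eq:E}, the four basis elements of $E$ send $x^{-1}$ to $x^{-1},x^2,x^5,x^8$. Let $K\subset P$ be the span of the last three, and let $\eta\in\Ext^1_E(\F,K)$ be the class of
\[
0\to K\to E\cdot x^{-1}\to\F\to0.
\]
This sequence is contained in the one defining $\varepsilon$, so the restriction of $\varepsilon$ to $E$ is the image of $\eta$ under $K\subset P$. Naturality of cross products gives
\[
\res\Tr_n(z)=(z|_{K^{\otimes n}})_*(\eta^{\times n}).
\]
Now $z|_{K^{\otimes n}}$ is the sum of the relevant monomials of $z$, each of which is a tensor product of copies of $b_2$ and $b_5$. These two maps $K\to\F$ are $E$--linear, since elements of $E$ of positive degree send $K$ into $\F x^8$. They carry $\eta$ to $h_{2,0}$ and $h_{2,1}$ respectively, since $P_2^0x^{-1}=x^2$ and $P_2^1x^{-1}=x^5$. A tensor product of them therefore carries $\eta^{\times n}$ to the corresponding product in $H^{*,*}(E)$.
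\end{proof}

\subsection{A variant of Kameko's $Sq^0$}
Put $\pi=x_1\cdots x_n$ and $\pi_i=\pi/x_i$. Kameko's operation \cite{Kameko} produces annihilated classes supported on the monomials $\pi f^2$, which have no even exponent. We use instead the monomials $\pi_if^2$, which have exactly one.

\begin{lemma}\label{lem:double}
Suppose that $z_1,\dots,z_n\in P_\A H_d(BV_n)$ satisfy $\sum_i x_iz_i=0$. Define $z\in H_{2d+n-1}(BV_n)$ by
\[
\pair{z}{\pi_if^2}=\pair{z_i}{f}
\]
for all $i$ and all monomials $f$, and let $z$ vanish on the remaining monomials. Then $z$ is annihilated.
\end{lemma}

\begin{proof}
Squaring is additive, so the defining formula holds for all polynomials $f$. We show that $\pair z{Sq\,\mu}=\pair z\mu$ for every monomial $\mu$.

If $\mu$ has at least two even exponents, so does every term of $Sq\,\mu$, and both sides vanish. If $\mu=\pi_if^2$, the part of $Sq\,\mu$ with exactly one even exponent is $\pi_i(Sq\,f)^2$, and $z$ takes on it the value $\pair{z_i}{Sq\,f}=\pair{z_i}f=\pair z\mu$. If $\mu=\pi f^2$, that part is $\sum_i\pi_i(x_iSq\,f)^2$, and the value is $\pair{\sum_ix_iz_i}{Sq\,f}=0=\pair z\mu$.
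\end{proof}

\section{Applications in rank $4$}\label{sec:rank4}

We now take $n=4$ and prove Theorem \ref{thm:main}, one class at a time. By \eqref{eq:ext}, part (ii) only requires annihilated classes of degrees $14$ and $17$ with nonzero transfer.

\subsection{The transfer detects $d_0$}
Put $s=\m{16}+\m{25}+\m{43}$ and $a=b_1+b_2+b_4$, and write $\delta y=ySq+y$. By \eqref{eq:sq},
\begin{align*}
\delta s&=(\m{15}+\m{13})+(\m{23}+\m{15}+\m{13})+(\m{33}+\m{23})=\m{33},\\
\delta(\m{26})&=\m{25}+\m{23}+\m{16}+\m{15}+\m{13}=s+a\m3+\m{15}.
\end{align*}
Since $Sq$ respects tensor products, we obtain
\begin{align*}
\delta(ss)&=s\m{33}+\m{33}s+\m{3333},\\
\delta(\m{2633})&=s\m{33}+a\m{333}+\m{1533},\\
\delta(\m{3326})&=\m{33}s+\m{33}a\m3+\m{3315},\\
\delta(\m{1553}+\m{1355})&=\m{1533}+\m{1335},\\
\delta(\m{5333})&=\m{3333}.
\end{align*}
Let $y=ss+\m{2633}+\m{3326}+\m{1553}+\m{1355}+\m{5333}$. (Up to the order of the variables, the first three summands make up the eleven-term element $x$ of \cite[Section 6.2]{Ha}.) Adding the five identities gives
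\[
\delta y=(a\m{333}+\m{33}a\m3)+(\m{3315}+\m{1335}).
\]
Let $\rho$ permute the first three tensor factors cyclically. The two terms in each bracket differ by a power of $\rho$, so $1+\rho+\rho^2$ kills $\delta y$. Hence $z=(1+\rho+\rho^2)y$ is an annihilated class of degree $14$.

The only relevant monomial of $y$ is $\m{2525}$. By Lemma \ref{lem:res},
\[
\res\Tr_4(z)=3h_{2,0}^2h_{2,1}^2\ne0,
\]
and so $\Tr_4(z)=d_0$.

\subsection{The transfer detects $e_0$}\label{sec:e}
We shall apply Lemma \ref{lem:double} with $d=7$. For $v\in V_4$, let $v^{(k)}\in H_k(BV_4)$ be evaluation of forms of degree $k$ at $v$. This is the composite of $b_k$ with the $\A$--algebra map $x_i\mapsto v_ix$, so $v^{(7)}$ is annihilated. (These classes are familiar from Crabb and Hubbuck \cite{CrH}.) Also $x_iv^{(7)}=v_iv^{(6)}$.

Let $u_i$ be the sum of the $v^{(7)}$ over those $v$ whose first nonzero coordinate is the $i$th. Then
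\begin{equation}\label{eq:sum}
\sum_i x_iu_i=\sum_{v\in V_4}v^{(6)}=[\m{3111}]+[\m{2211}],
\end{equation}
where square brackets denote the sum of all distinct permutations. The second equality holds because a monomial which omits exactly $r$ of the variables is nonzero at exactly $2^r$ points of $V_4$.

To remove the right side of \eqref{eq:sum}, let $W\subset P_\A H_7(BV_4)$ be spanned by the permutations of the annihilated classes $\m{3310}$ and $w=\m{31}(\m{12}+\m{21})$. The space $J=\sum_ix_iW$ is stable under permutations and contains
\[
x_2\cdot\m{3310}=\m{3210},\qquad x_3w=\m{3102}+\m{3111},\qquad x_1w=\m{2112}+\m{2121}.
\]
The first two elements show that $J$ contains every permutation of $\m{3111}$. The third shows that permutations of $\m{2211}$ differing by a transposition are congruent modulo $J$. All six are therefore congruent, and their sum lies in $J$. Thus $\sum_ix_iu_i=\sum_ix_iw_i$ for some $w_i\in W$. Lemma \ref{lem:double}, applied to $z_i=u_i+w_i$, gives a class $z\in P_\A H_{17}(BV_4)$.

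The relevant monomials of degree $17$ are the permutations of $\m{2258}$ and of $\m{2555}$. The former have three even indices, so they do not occur in $z$. The latter are dual to the monomials $\pi_i(\pi\pi_i)^2$, so their coefficients in $z$ are the numbers $\pair{u_i+w_i}{\pi\pi_i}$. Here $\pair{w_i}{\pi\pi_i}=0$, because every monomial of $w_i$ has an index $3$ and $\pi\pi_i$ has no exponent $3$. Moreover $\pi\pi_i$ is nonzero only at $v=(1,1,1,1)$, which contributes only to $u_1$. So $z$ has exactly one relevant monomial, namely $\m{2555}$. By Lemma \ref{lem:res},
\[
\res\Tr_4(z)=h_{2,0}h_{2,1}^3\neq0,
\]
and so $\Tr_4(z)=e_0$.

\subsection{The transfer does not detect $g$}
By \eqref{eq:ext} and Section \ref{sec:e}, we have $\res(d_0)\res(g)=h_{2,0}^2h_{2,1}^6$, so $\res(g)\ne0$. In view of Lemma \ref{lem:res}, it is enough to prove that a class $z\in P_\A H_{20}(BV_4)$ has no relevant monomial.

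Modulo terms of degree greater than $20$, the map $Sq$ is invertible, with $Sq^{-1}x_i=x_i+x_i^2+x_i^4+\cdots$. From $zSq=z$ we get Wood's identity
\[
\pair z{u\,Sq\,f}=\pair z{(Sq^{-1}u)f}
\]
for all polynomials $u$ and $f$. A monomial of degree $20$ with an even exponent has the form $uf^2$, where either $u=1$ and $\deg f=10$, or $u=x_ix_j$ and $\deg f=9$. The left side is then $\pair z{uf^2}$. The right side vanishes for degree reasons; in the second case this is because $11$ is not a sum of two powers of $2$. So every monomial of $z$ has only odd indices.

The one relevant monomial left is $\m{5555}$, which is dual to $\pi^5$. But $\pi^5$ is the only term of $Sq(\pi^3)=\prod_i(x_i^3+x_i^4+x_i^5+x_i^6)$ of degree $20$ with all exponents odd. Therefore
\[
\pair z{\pi^5}=\pair z{Sq(\pi^3)}=\pair z{\pi^3}=0.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
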